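\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\inner}[1]{\left\langle#1\right\rangle}
\newcommand{\paren}[1]{\left(#1\right)}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\wh}{\widehat}
\newcommand{\tr}{\operatorname{tr}}

\title{Sharp condition-free rates for the backward error of\\ CG, MINRES, LSQR and LSMR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast the classical Krylov solvers reduce the backward error when nothing is assumed about the condition number or the dimension. Rates of this kind were recently obtained for Richardson's iteration and for specially designed solvers. For positive definite systems, we show that the worst-case backward error after $k$ steps is exactly $1/k$ for MINRES and exactly $1/(2k)$ for conjugate gradients (CG). To reach tolerance $\eps$, MINRES needs $\lceil 1/\eps\rceil$ steps in the worst case, whereas CG needs only $\Theta(\eps^{-2/3})$. For least squares problems with an arbitrary matrix, LSQR and LSMR have backward error $O(1/k)$, which is optimal over their Krylov space. The standard stopping tests detect this after $\Theta(\eps^{-1})$ steps for LSMR, but only after $\Theta(\eps^{-4/3})$ steps for LSQR. Finally, a condition-free bound for CG persists under rounding errors. The proofs start from the residual polynomial analysis of early stopping for inverse problems.
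\end{abstract}

\section{Introduction}

This paper gives a worst-case analysis of the backward error of four standard iterative solvers. We are given a real matrix $A$ and a vector $b$, and we judge an approximate solution $x\neq0$, with residual $r=b-Ax$, by the size of the perturbation of $A$ that makes it exact. For a linear system this is \cite{RG67}
\[
\eta(x)=\min\left\{\frac{\norm{E}}{\norm{A}}:(A+E)x=b\right\}=\frac{\norm{r}}{\norm{A}\norm{x}}\,,
\]
where $\norm{\cdot}$ is the Euclidean or spectral norm. For a least squares problem it is \cite{WKS95}
\[
\mu(x)=\inf\left\{\frac{\norm{E}_F}{\norm{A}}: x \text{ minimizes } z\mapsto\norm{b-(A+E)z}\right\}.
\]
Since $\mu$ is expensive to compute, solvers monitor the upper bound
\begin{equation}\label{eq:tests}
\mu(x)\le\min\{\eta(x),\sigma(x)\},\qquad
\sigma(x)=\frac{\norm{A^\top r}}{\norm{A}\norm{r}}\,,
\end{equation}
with $\sigma(x)=0$ if $r=0$. Allowing perturbations of $b$ as well can only decrease the backward error.

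The methods we study start from zero and search the Krylov spaces
\[
\cK_k(S,c)=\operatorname{span}\{c,Sc,\dots,S^{k-1}c\}.
\]
For positive definite $A$, the $k$-th CG iterate \cite{HS52} minimizes $\inner{x,Ax}-2\inner{b,x}$ over $\cK_k(A,b)$. The $k$-th MINRES iterate \cite{PS75} minimizes $\norm{b-Ax}$ over the same space. For general $A$, LSQR \cite{PS82} and LSMR \cite{FS11} are, in exact arithmetic, CG and MINRES applied to $A^\top Ax=A^\top b$. Algorithm~\ref{algo:cg} shows CG with a backward error test. Its safeguard is used only in Section~\ref{se:fp}.

\begin{algorithm}
\caption{Conjugate gradients with a backward error test}\label{algo:cg}
\begin{algorithmic}
\STATE{{\bf Input}: $A$, $b$, tolerance $\eps$. Set $x_0=0$, $r_0=p_0=b$.}
\FOR{$k=0,1,\ldots$}
\STATE{if $\norm{r_k}\le\eps\norm{A}\norm{x_k}$, return $x_k$ \quad (residual test)}
\STATE{$q_k=Ap_k$}
\STATE{if $\inner{p_k,q_k}\le\eps^2\norm{A}\norm{p_k}^2$, return $\norm{b}p_k/(\eps\norm{A}\norm{p_k})$ \quad (safeguard)}
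\STATE{$a_k=\norm{r_k}^2/\inner{p_k,q_k}$; \quad $x_{k+1}=x_k+a_kp_k$; \quad $r_{k+1}=r_k-a_kq_k$}
\STATE{$p_{k+1}=r_{k+1}+(\norm{r_{k+1}}^2/\norm{r_k}^2)\,p_k$}
\ENDFOR
\end{algorithmic}
\end{algorithm}

The usual convergence bounds for these methods become void as the condition number $\kappa$ of $A$ grows. Derezi\'nski, Nakatsukasa and Rebrova \cite{DNR26} discovered that this need not happen for the backward error. On every positive semidefinite system, Richardson's iteration achieves $\eta\le1/k$, and their solver MINBERR achieves $\eta=O(1/k^2)$. This raises the problem that we settle here: \emph{do the classical solvers, without modification, converge at a condition-free rate, and if so at which one?} The difficulty is that none of them is designed to make $\norm{x}$ large, and their iterates depend nonlinearly on $b$.

Our starting point is the analysis of early stopped kernel regression by Blanchard and Kr\"amer \cite{BK10}, which builds on Nemirovskii \cite{Nem86} and Hanke \cite{Hanke95}. There, orthogonality of the residual polynomial $p$ confines the estimates to the spectrum below the first root of $p$, and $|p'(0)|^{-1}$ serves as a regularization parameter. Smoothness of the solution is used to bound $|p'(0)|$ from above. We use the same mechanism in the opposite direction. Without any smoothness, a large value of $|p'(0)|$ forces the iterate to be large compared to its residual, and this is a backward error bound.

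\section{Main results}

Depending on the result, we make one of the following assumptions.
\begin{list}{}{\setlength{\leftmargin}{0cm}}
\item {\bf (PD)} $A$ is symmetric positive definite and $b\ne0$.
\item {\bf (LS)} $A$ is an arbitrary real matrix, of any shape and rank, and $A^\top b\ne0$.
\end{list}
Arithmetic is exact except in Section~\ref{se:fp}. Once a method has reached the solution, its iterates stay constant. For $\eps\in(0,1)$, the {\bf stopping index} $\wh k$ is the first $k\ge1$ such that
\[
\eta(x_k)\le\eps\quad\text{under {\bf (PD)}},\qquad
\min\{\eta(x_k),\sigma(x_k)\}\le\eps\quad\text{under {\bf (LS)}}.
\]
The second rule consists of the two tests of Paige and Saunders \cite{PS82}, with the exact spectral norm and zero tolerance on $b$.

\subsection{Positive definite case: MINRES}

\begin{theorem}\label{thm:minres}
Assume {\bf (PD)}. Let $x_k$ be obtained by a total of $k\ge1$ steps of MINRES, with or without restarts at arbitrary times. Then
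\[
\eta(x_k)\le 1/k .
\]
Without restarts, the supremum of $\eta(x_k)$ over all problems is $1/k$, and the largest possible stopping index is $\lceil1/\eps\rceil$.
\end{theorem}

The proof is in Section~\ref{se:proofs}. The next result shows that the slow rate requires an exponentially large condition number.

\begin{theorem}\label{thm:kappa}
Under {\bf (PD)}, the iterates of MINRES without restarts satisfy
\[
\eta(x_k)\le \log(e\kappa k^4)/k^2 .
\]
For every $k$ and $L\in[1,k]$ there is a problem with $\kappa\le16k^2e^L$ and $\eta(x_k)\ge L/(9k^2)$.
\end{theorem}

\subsection{Positive definite case: conjugate gradients}

The backward error of CG is not monotone, so its worst value at a given step and its stopping index are separate questions. They have different answers.

\begin{theorem}\label{thm:cg}
Assume {\bf (PD)} and let $x_k$ be the CG iterates.
\begin{enumerate}
\item[(a)] For every $k\ge1$ we have $\eta(x_k)\le1/(2k)$, and $1/(2k)$ is the supremum over all problems.
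\item[(b)] We have $\wh k\le3\lceil\eps^{-2/3}\rceil$. For every $\eps$ there is a problem with $\wh k\ge(4\eps)^{-2/3}$.
\end{enumerate}
\end{theorem}

\subsection{Optimal rates for least squares}

\begin{theorem}\label{thm:ls}
Assume {\bf (LS)} and let $k\ge1$.
\begin{enumerate}
\item[(a)] The LSQR iterates satisfy $\mu(x_k)\le1.28/k$.
\item[(b)] The LSMR iterates satisfy $\mu(x_k)\le\min\{\eta(x_k),\sigma(x_k)\}\le3/k$. In particular $\wh k\le\lceil3/\eps\rceil$.
\item[(c)] There is a problem for which $\mu(x)\ge1/(10k)$ for all $x\in\cK_k(A^\top A,A^\top b)$.
\item[(d)] For LSQR, $\wh k\le3\lceil\eps^{-4/3}\rceil$. For every $\eps$ there is a problem with $\wh k\ge(3\eps)^{-4/3}$.
\item[(e)] There is a square invertible system on which both methods have $\eta(x_j)\ge1/4$ for $1\le j\le k$.
\end{enumerate}
\end{theorem}

Thus $O(1/\eps)$ products with $A$ and $A^\top$ solve every least squares problem to backward error $\eps$, deterministically. Part (e) shows that $\mu$ cannot be replaced by $\eta$ in this statement about LSQR and LSMR.

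\subsection{Conjugate gradients with rounding errors}\label{se:fp}

We use the following normwise model.
\begin{list}{}{\setlength{\leftmargin}{0cm}}
\item {\bf (FP)} The computed values of $Av$, $\inner{v,w}$ and $v+\alpha w$ have errors at most $u\norm{A}\norm{v}$, $u\norm{v}\norm{w}$ and $u(\norm{v}+|\alpha|\norm{w})$, respectively. Scalar operations have relative error at most $u$.
\end{list}
In dimension $n$, and barring overflow and underflow, floating point arithmetic satisfies this with $u$ equal to $O(n^{3/2})$ times the unit roundoff.

\begin{theorem}\label{thm:fp}
There is an absolute constant $C$ with the following property. Let $A$ be symmetric positive semidefinite with $\norm{A}=1$, let $b\neq0$ and $\eps\in(0,1/2]$, and assume {\bf (FP)} with $u\le\eps^C$. Then Algorithm~\ref{algo:cg}, with its safeguard, returns after at most $C\eps^{-1}\log(1/\eps)$ steps a vector $x$ with $\eta(x)\le3\eps$.
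\end{theorem}

Hence $O(\log(n/\eps))$ bits suffice, however ill-conditioned $A$ is. Theorems \ref{thm:kappa}--\ref{thm:fp} are proved in full in the supplementary material.

\section{Discussion and comparison to other results}

The closest work is \cite{DNR26}. Besides the results recalled above, it gives guarantees for other Krylov solvers, which to our knowledge require a regularized matrix. Its treatment of general square systems carries a logarithmic factor in the condition number or the dimension. The solver GMBACK, which minimizes the backward error directly, is analyzed in \cite{CEMMU26} under an angular condition on the spectrum. In \cite{DMMM26} it is shown that $\Omega(\eps^{-1/2})$ products are necessary for positive semidefinite systems. We know of no earlier sharp condition-free rates for the unmodified methods, and of no such rate for $\mu$.

In the positive definite case, MINBERR remains faster in the worst case than the classical methods. Our lower bounds show that this gap is real. They also reverse the expected order of CG and MINRES. Fong and Saunders \cite{FS12} proved that the backward error of MINRES decreases monotonically, and observed that it often reaches a given tolerance before that of CG. Theorem~\ref{thm:kappa} is consistent with this for moderate $\log\kappa$. Over all matrices, however, MINRES is no better than Richardson's iteration, while CG improves the exponent from $1$ to $2/3$.

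For least squares, the literature has concentrated on estimating $\mu$ \cite{KW97,JT10,GJT12} and on minimizing such estimates \cite{HG18}. It has been observed that the classical tests can stop LSQR late \cite{CPT09}, and that LSMR passes them earlier \cite{FS11}. Theorem~\ref{thm:ls} quantifies both observations. The iterates of the two methods are of the same optimal order, and the loss from $\eps^{-1}$ to $\eps^{-4/3}$ is entirely due to the tests.

Finally, Greenbaum's theory \cite{Gre89} models CG with rounding errors by exact CG on a slightly widened spectrum. The resulting convergence bounds need that spectrum to stay away from zero, so the precision must increase with $\kappa$. Theorem~\ref{thm:fp} has no such requirement. Like \cite{ST02}, its proof uses only orthogonality between consecutive steps.

\section{Proofs}\label{se:proofs}

All quantities are invariant under scaling, so upper bounds are proved with $\norm{A}=1$. For lower bounds it suffices to bound the unnormalized errors on a problem with $\norm{A}\le1$.

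Under {\bf (PD)}, let $\nu$ be the spectral measure of $b$. It is supported in $(0,1]$ and satisfies $\norm{h(A)b}^2=\int h^2d\nu$. After $m$ steps, the MINRES residual is $p(A)b$, where $p$ minimizes $\int p^2d\nu$ among polynomials of degree at most $m$ with $p(0)=1$. Consequently
\begin{equation}\label{eq:orth}
\int p(\lambda)h(\lambda)\,\lambda\,d\nu(\lambda)=0\qquad\text{whenever }\deg h<m .
\end{equation}
If the residual is nonzero, $p$ is therefore the $m$-th orthogonal polynomial for $\lambda\,d\nu$, and it has $m$ simple roots in $(0,1]$.

\subsection{Nemirovskii's inequality with a monotone weight}

For $g\equiv1$, the following is the inequality of \cite{Nem86} that drives the analysis in \cite{BK10}; see also \cite{Hanke95,HR24}. The weight allows us to iterate it.

\begin{proposition}\label{prop:nem}
Let $\theta$ be the smallest root of $p$. For every nonincreasing $g\ge0$,
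\[
\int g\,p^2\,d\nu\le\int_{[0,\theta)}g\,p\,d\nu .
\]
\end{proposition}

\begin{proof}
Apply \eqref{eq:orth} to $h(\lambda)=p(\lambda)/(\theta-\lambda)$. This gives
\[
\int_{\lambda>\theta}p^2d\nu\le\int_{\lambda>\theta}\frac{\lambda p^2}{\lambda-\theta}\,d\nu
=\int_{\lambda<\theta}\frac{\lambda p^2}{\theta-\lambda}\,d\nu .
\]
We have $g\le g(\theta)$ to the right of $\theta$ and $g\ge g(\theta)$ to its left. Hence
\[
\int gp^2d\nu\le\int_{\lambda<\theta}gp^2\paren{1+\frac{\lambda}{\theta-\lambda}}d\nu
=\int_{\lambda<\theta}gp\,\frac{p}{1-\lambda/\theta}\,d\nu .
\]
On $[0,\theta)$, the last fraction is a product of factors $1-\lambda/\theta'$ with $\theta'>\theta$, so it lies in $(0,1]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:minres}}

We may assume that the final residual $r$ is nonzero. Let $p^{[1]},\dots,p^{[s]}$ be the residual polynomials of the restart cycles, $\theta_1,\dots,\theta_s$ their smallest roots, and $P$ their product. Then $r=P(A)b$ and $x_k=Q(A)b$, where $Q(\lambda)=(1-P(\lambda))/\lambda$.

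Apply Proposition~\ref{prop:nem} to the cycles in reverse order, each with the spectral measure of its own initial residual. For cycle $i$ use the weight $\prod_{j>i}p^{[j]}\mathbf 1_{[0,\theta_j)}$, which is nonnegative and nonincreasing. With $\theta=\min_i\theta_i$, we obtain
\[
\norm{r}^2\le\int_{[0,\theta)}P\,d\nu .
\]
Put $t=|P'(0)|$. This is the sum of the reciprocals of the $k$ roots of $P$, so $t\ge k$. On $[0,\theta)$ we have $0<P(\lambda)\le e^{-t\lambda}$, a bound also used in \cite{HR24}. Since $1-e^{-v}\ge ve^{-v/2}$ for $v\geq0$, it follows that $Q^2\ge t^2e^{-t\lambda}\ge t^2P$ on this interval. Therefore $\norm{x_k}^2\ge t^2\norm{r}^2$, that is,
\begin{equation}\label{eq:key}
\eta(x_k)\le|P'(0)|^{-1}\le1/k .
\end{equation}

For sharpness, take $A=\operatorname{diag}(\lambda_0,\lambda_1,\dots,\lambda_k)$ with distinct $\lambda_1,\dots,\lambda_k\in[1-\delta,1]$, and $b=(1,\delta',\dots,\delta')$ with $\delta'>0$. At $\lambda_0=0$, the minimizing polynomial $p_j$ of degree $j\le k$ is unique, does not depend on $\delta'$, and has its roots in $[1-\delta,1]$. By strict convexity it depends continuously on $\lambda_0$ near zero.

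Let $\lambda_0\downarrow0$ and then $\delta'\to0$. Then $\norm{b-Ax_j}\to1$ and $\norm{x_j}\to|p_j'(0)|\le j/(1-\delta)$. So $j\,\eta(x_j)$ can be made arbitrarily close to $1$ for all $j\le k$ at once. Taking $k=\lceil1/\eps\rceil-1$ gives the claim on $\wh k$. \qed

\subsection{Notes on the proofs of Theorems \ref{thm:kappa}--\ref{thm:fp}}

For the remaining results it is not enough to bound the roots by $1$. As in \cite{BK10}, we must also compare neighboring families of orthogonal polynomials, here those of CG and MINRES. We do this through two scalar sequences, the squared residual norms and the energies of the steps. The constraint $\norm{A}\le1$ becomes a single quadratic inequality between them. Every pair of sequences satisfying that inequality is realized by some problem, which produces the lower bounds.

The shifted norms of \cite{BK10} also have a counterpart here. With $\omega=\norm{r}/\norm{x}$,
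\[
\norm{(A^\top A+\omega^2I)^{-1/2}A^\top r}^2=\min_w\left\{\norm{r-w}^2+\omega^{-2}\norm{A^\top w}^2\right\},
\]
and the left side divided by $\norm{x}^2$ is the square of the Karlson--Wald\'en estimate of the backward error \cite{KW97,GJT12}. This suggests testing a smoothed residual $w$ instead of $r$ itself. For LSQR we take an average of the residuals over the second half of the run.

\section{Conclusion}

The four classical solvers converge in backward error at rates that do not depend on conditioning. Their worst-case stopping indices have orders $\eps^{-2/3}$ (CG), $\eps^{-1}$ (MINRES and LSMR) and $\eps^{-4/3}$ (LSQR). The per-step bounds for CG and MINRES are exact, while the other constants have not been optimized.

Our result under rounding errors is weaker than its exact counterpart and covers only CG. It remains open whether the order $\eps^{-2/3}$ survives with $O(\log(n/\eps))$ bits, and whether Theorem~\ref{thm:ls} does. The rate of $\mu$ for MINRES on indefinite matrices is another natural question.

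\appendix
\section{Supplementary Material}

\subsection{Notation}

Let $S$ be symmetric positive definite and $c\ne0$, and write $\norm{v}_S^2=\inner{v,Sv}$. Let $z_0=0,z_1,\dots,z_d$ be the CG iterates for $Sz=c$, where $z_d$ is the first exact one. Put $g_k=c-Sz_k$ and, for $0\le k<d$,
\[
s_k=z_{k+1}-z_k,\qquad G_k=\norm{g_k}^2,\qquad D_k=\norm{s_k}_S^2,\qquad \Lambda_k=\sum_{i\le k}\frac1{G_i}\,.
\]
By the Galerkin condition $g_k\perp\cK_k(S,c)$, the vectors $g_0,\dots,g_{k-1}$ form an orthogonal basis of $\cK_k(S,c)$, and the steps $s_k$ are $S$-orthogonal. For $i\le k\le d$ we set
\[
\phi_{i,k}=D_i+\dots+D_{k-1}=\norm{z_k-z_i}_S^2 .
\]
Terms with index $-1$ are omitted. Our upper bounds are trivial once the solution is reached, so we prove them for $k<d$.

\subsection{Preparation of the proofs}

The identities in the first lemma go back to \cite{HS52}. For the construction in (c), see also \cite{Meu20}.

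\begin{lemma}\label{le:string}
\begin{enumerate}
\item[(a)] We have $s_k=D_k\sum_{i\le k}g_i/G_i$. Consequently
\begin{equation}\label{eq:z}
z_k=\sum_{i<k}\frac{\phi_{i,k}}{G_i}\,g_i,\qquad \norm{z_k}^2=\sum_{i<k}\frac{\phi_{i,k}^2}{G_i}\,.
\end{equation}
\item[(b)] If $\norm{S}\le1$, then for all real $y_0,\dots,y_{d-1}$, with $y_d=0$,
\begin{equation}\label{eq:form}
\sum_{j<d}\frac{(y_j+y_{j+1})^2}{D_j}\le\sum_{j<d}\frac{y_j^2}{G_j}\,.
\end{equation}
In particular $G_j\le D_j$ and $G_j\le D_{j-1}$.
\item[(c)] Any positive numbers $(G_j,D_j)_{j<d}$ arise from a problem $(S,c)$ of dimension $d$, with $\tr S^{-1}=\sum_jD_j\Lambda_j$. If \eqref{eq:form} holds for all $y$, then $\norm{S}\le1$. This is the case if
\begin{equation}\label{eq:suff}
2/D_j+2/D_{j-1}\le1/G_j\qquad\text{for all }j<d .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The step $s_k$ lies in the span of $g_0,\dots,g_k$. For $i\le k$ we have $g_i=g_{k+1}+S(s_i+\dots+s_k)$, so $\inner{s_k,g_i}=D_k$.

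(b) By (a), $g_j/G_j=s_j/D_j-s_{j-1}/D_{j-1}$. Hence
\[
v:=\sum_j(-1)^jy_j\frac{g_j}{G_j}=\sum_j(-1)^j(y_j+y_{j+1})\frac{s_j}{D_j}\,,
\]
and \eqref{eq:form} reads $\norm{v}_S^2\le\norm{v}^2$. For the last claim, let $y$ be a coordinate vector.

(c) Choose orthogonal $g_0,\dots,g_{d-1}\in\mathbb R^d$ with $\norm{g_j}^2=G_j$, and put $g_d=0$, $c=g_0$. Define $s_j$ by the formula in (a), and define $S$ by $Ss_j=g_j-g_{j+1}$. Then $\inner{s_i,Ss_j}=D_j\delta_{ij}$. So $S$ is symmetric positive definite and $S^{-1}=\sum_js_js_j^\top/D_j$, which gives the trace.

By induction, $g_0,\dots,g_{k-1}$ span $\cK_k(S,c)$. The vector $\sum_{j<k}s_j$ lies in this space and has residual $g_k$, so it is the CG iterate. The vectors $v$ from (b) exhaust $\mathbb R^d$, so \eqref{eq:form} implies $\norm{S}\le1$. Finally, \eqref{eq:suff} implies \eqref{eq:form} because $(y+y')^2\le2y^2+2y'^2$.
\end{proof}

By \eqref{eq:z}, all inner products $\inner{z_i,z_j}$ are nonnegative, and
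\begin{equation}\label{eq:mono}
\inner{z_k,z_m}\ge\norm{z_m}^2,\qquad \norm{z_k}^2\ge\phi_{m,k}^2\Lambda_m\qquad(m<k).
\end{equation}
In particular $\norm{z_k}$ is nondecreasing. The first inequality of the next lemma is a finite-step form of the classical $1/(2m+1)$ error bound for CG, see \cite{Nem92}. We prove it directly because we need the equality case.

\begin{lemma}\label{le:hardy}
Let $\norm{S}\le1$ and $0\le m<k<d$. Then
\begin{equation}\label{eq:hardy}
\norm{z_k}^2\ge(2m+1)^2\phi_{m,k},\qquad
\sum_{j=m}^k\frac1{G_j}\ge\frac{4(k-m)^2}{\phi_{m,k}}\,.
\end{equation}
In particular, the choice $m=\lfloor k/2\rfloor$ gives
\begin{equation}\label{eq:k4}
\norm{z_k}^2\Lambda_k\ge k^4 .
\end{equation}
\end{lemma}

\begin{proof}
Write $\phi_j=\phi_{j,k}$ and $H_m=\phi_m+\sum_{j<m}(\phi_j+\phi_{j+1})^2/D_j$. We claim that
\begin{equation}\label{eq:H}
H_m\ge(2m+1)^2\phi_m .
\end{equation}
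For $m=0$ this is an equality. Since $\phi_m=\phi_{m+1}+D_m$, we have
\[
H_{m+1}=H_m+4\phi_{m+1}+4\phi_{m+1}^2/D_m .
\]
The induction step now follows from
\[
(2m+1)^2D_m+4\phi_{m+1}^2/D_m\ge4(2m+1)\phi_{m+1}.
\]
Equality holds throughout if $\phi_j=1/(2j+1)$ for $j<k$.

Apply \eqref{eq:form} with $y_j=\phi_j$ for $j<k$ and $y_j=0$ otherwise. The right side is $\norm{z_k}^2$. On the left, each term with $m\le j<k$ is at least $D_j$. Hence $\norm{z_k}^2\ge H_m$.

For the second inequality, let $y$ be the indicator of $\{m,\dots,k\}$. Then $\sum_{j=m}^k1/G_j\ge4\sum_{j=m}^{k-1}1/D_j$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

The following perturbation is the one underlying the formula of \cite{WKS95}.

\begin{lemma}\label{le:pert}
Let $\norm{A}=1$, $x\ne0$ and $r=b-Ax$. Then $\mu(x)\le\eta(x)$ and, for every $w\ne0$,
\[
\mu(x)^2\le\frac{\norm{r-w}^2}{\norm{x}^2}+\frac{\norm{A^\top w}^2}{\norm{w}^2}\,.
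\]
\end{lemma}

\begin{proof}
For the first claim take $E=rx^\top/\norm{x}^2$. For the second, let $\Pi$ be the orthogonal projector onto the span of $w$, and put
\[
E=(I-\Pi)rx^\top/\norm{x}^2-\Pi A .
\]
Then $b-(A+E)x=\Pi b$ and $\Pi(A+E)=0$, so $x$ satisfies the perturbed normal equations. The two terms of $E$ have orthogonal ranges, and $\norm{(I-\Pi)r}\le\norm{r-w}$.
\end{proof}

The choice $w=r$ gives \eqref{eq:tests}.

\subsection{Proof of Theorem \ref{thm:kappa}}

Take $S=A$ and $c=A^{1/2}b$. The MINRES iterates $x_k$ and their residuals $r_k=p_k(A)b$ satisfy $z_k=A^{1/2}x_k$ and $g_k=A^{1/2}r_k$. Thus
\[
G_k=\inner{r_k,Ar_k},\qquad\phi_{0,k}=\norm{Ax_k}^2,\qquad\phi_{k,d}=\norm{r_k}^2 .
\]
By \eqref{eq:z}, $x_k=\sum_{i<k}\phi_{i,k}r_i/G_i$. Polynomials of degree less than $d$ are determined by their action on $b$, so $(1-p_k(\lambda))/\lambda=\sum_{i<k}\phi_{i,k}p_i(\lambda)/G_i$. At $\lambda=0$ this gives
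\[
t:=|p_k'(0)|=\sum_{i<k}\frac{\phi_{i,k}}{G_i}\ge\sum_{i<k}\frac{\phi_{i,k}}{D_i}\ge k^2\Big/\sum_{i<k}\frac{D_i}{\phi_{i,k}}\,.
\]
In the last sum, the term $i=k-1$ equals $1$, and every other term is at most $\log(\phi_{i,k}/\phi_{i+1,k})$. Moreover $\phi_{0,k}\le\norm{x_k}^2$ and $\phi_{k-1,k}=D_{k-1}\ge G_k\ge\norm{r_k}^2/\kappa$. With \eqref{eq:key} we get
\[
\eta(x_k)\le1/t\le k^{-2}\log\paren{e\kappa/\eta(x_k)^2}.
\]
This implies the claim if $\eta(x_k)\ge k^{-2}$, and otherwise the claim is trivial.

For the lower bound, let $\varrho=e^{-L/k}$ and $d=k+1$. Choose $G_j=\varrho^j/4$ for $j\le k$, $D_j=\varrho^j$ for $j<k$, and $D_k=\phi_{0,k}\in[1,k]$. Then \eqref{eq:suff} holds. Take $A=S$ and $b=S^{-1/2}c$ from Lemma~\ref{le:string}(c).

We have $\norm{r_i}^2\le2D_k=2\norm{r_k}^2$ for all $i$, so $\norm{x_k}\le\sqrt2\,t\norm{r_k}$. Also $t\le4k/(1-\varrho)$ and $1-\varrho\ge(1-1/e)L/k$. Hence $\eta(x_k)\ge L/(9k^2)$. Finally, $\kappa\le\tr S^{-1}\le2k\Lambda_k\le16k^2e^L$. \qed

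\subsection{Proof of Theorem \ref{thm:cg}}

Here $S=A$, $c=b$ and $z_k=x_k$.

{\bf Upper bound in (a).} Apply \eqref{eq:form} to $y=(\phi_{0,k},\dots,\phi_{k-1,k},\tau,0,\dots,0)$ with $\tau>0$. In the notation of Lemma~\ref{le:hardy}, and since $\phi_{k-1,k}=D_{k-1}$, this gives
\begin{equation}\label{eq:last}
\norm{z_k}^2+\frac{\tau^2}{G_k}\ge H_{k-1}+2\tau+\frac{\tau^2}{D_{k-1}}+\frac{\tau^2}{D_k}\,.
\end{equation}
By \eqref{eq:H}, $H_{k-1}+\tau^2/D_{k-1}\ge2(2k-1)\tau$. So the right side of \eqref{eq:last} is at least $4k\tau$. The choice $\tau=2kG_k$ yields $\norm{z_k}^2\ge4k^2G_k$.

{\bf Lower bound in (a).} Let $d=k+1$. Choose $D_0,\dots,D_{k-1}$ so that $\phi_{j,k}=1/(2j+1)$ for $j<k$, and let $D_k>0$ be arbitrary. With $y$ as above and $\tau=1$, define $G_j$ by
\[
\frac{y_j}{G_j}=\frac{y_j+y_{j+1}}{D_j}+\frac{y_{j-1}+y_j}{D_{j-1}}\,.
\]
For any real vector $v$ and $j<k$, the Cauchy--Schwarz inequality gives
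\[
(v_j+v_{j+1})^2\le(y_j+y_{j+1})\paren{v_j^2/y_j+v_{j+1}^2/y_{j+1}}.
\]
Summing shows that \eqref{eq:form} holds for every $v$, with equality at $v=y$. So these sequences come from a problem with $\norm{S}\le1$, and \eqref{eq:last} is an equality. Its right side is $4k+1/D_k$, while $1/G_k=2k+1/D_k$. Hence $\norm{z_k}^2=2k$, and $G_k/\norm{z_k}^2\to1/(4k^2)$ as $D_k\to\infty$.

{\bf Upper bound in (b).} Put $\ell=\lceil\eps^{-2/3}\rceil$. Suppose that $N\ge2\ell$ and that $G_j>\eps^2\norm{z_j}^2$ for $1\le j\le N$. In particular $N<d$. Write $\Phi_j=\phi_{\ell,j}$. Since $D_j\ge G_j$ and $\norm{z_j}$ is nondecreasing,
\[
\Phi_{2\ell}>\ell\,\eps^2\norm{z_\ell}^2 .
\]
For $2\ell\le j<N$, inequality \eqref{eq:mono} gives
\[
\Phi_{j+1}-\Phi_j=D_j\ge G_{j+1}>\eps^2\norm{z_{j+1}}^2\ge\eps^2\Lambda_\ell\Phi_{j+1}^2\ge\eps^2\Lambda_\ell\Phi_j\Phi_{j+1}.
\]
Thus $1/\Phi_j$ decreases by at least $\eps^2\Lambda_\ell$ at each step, and it stays positive. Using \eqref{eq:k4},
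\[
N-2\ell\le\frac1{\eps^2\Lambda_\ell\Phi_{2\ell}}<\frac1{\eps^4\ell\,\Lambda_\ell\norm{z_\ell}^2}\le\frac1{\eps^4\ell^5}\le\ell .
\]
So $N<3\ell$, which means $\wh k\le3\ell$.

{\bf Lower bound in (b).} Take $G_j=1$, $D_j=4$ and $d>(4\eps)^{-2/3}$. Then \eqref{eq:suff} holds, and by \eqref{eq:z},
\begin{equation}\label{eq:flat}
\norm{z_k}^2=16(1^2+\dots+k^2)\le16k^3 .
\end{equation}
Hence $\eta(x_k)\ge1/(4k^{3/2})>\eps$ for all $k<(4\eps)^{-2/3}$. \qed

\subsection{Proof of Theorem \ref{thm:ls}}

Let $S$ be the restriction of $A^\top A$ to the range of $A^\top$, and let $c=A^\top b$. The LSQR iterates are the $z_k$. Their residuals $r_k=b-Az_k$ satisfy
\[
A^\top r_k=g_k,\qquad\norm{r_i-r_k}^2=\phi_{i,k},\qquad r_k\perp A\,\cK_k(S,c).
\]

{\bf (a)} Let $m=\lfloor k/2\rfloor$ and $\phi=\phi_{m,k}$, and define
\[
w=\paren{\sum_{j=m}^k\frac1{G_j}}^{-1}\sum_{j=m}^k\frac{r_j}{G_j}\,.
\]
By orthogonality of the $g_j$ and by \eqref{eq:hardy},
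\[
\norm{A^\top w}^2=\paren{\sum_{j=m}^k1/G_j}^{-1}\le\phi/k^2,\qquad\norm{z_k}^2\ge k^2\phi .
\]
By convexity, $\norm{r_k-w}^2\le\phi$. Since $w-r_k\in A\,\cK_k(S,c)$, we also have $\norm{w}\ge\norm{r_k}>0$. With $\gamma=\norm{r_k}^2/\phi$, the two bounds of Lemma~\ref{le:pert} give
\[
k^2\mu(z_k)^2\le\min\{\gamma,\,1+1/\gamma\}\le(1+\sqrt5)/2<1.28^2 .
\]

{\bf (b)} Every element of $\cK_k(S,c)$ is an affine combination of $z_0,\dots,z_k$, and the $g_j$ are orthogonal. The LSMR iterate $x_k$ is therefore given by the smoothing formula (see \cite{ZW94})
\begin{equation}\label{eq:smooth}
x_k=\frac1{\Lambda_k}\sum_{j\le k}\frac{z_j}{G_j},\qquad\norm{A^\top(b-Ax_k)}^2=\frac1{\Lambda_k}\,.
\end{equation}
Let $m=\lceil k/2\rceil$ and $\alpha=\Lambda_{m-1}/\Lambda_k$.

Suppose first that $\alpha\le1/3$. By \eqref{eq:mono}, $\norm{x_k}\ge\inner{x_k,z_m}/\norm{z_m}\ge\frac23\norm{z_m}$. So \eqref{eq:k4} yields
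\[
\eta(x_k)\sigma(x_k)=\frac1{\sqrt{\Lambda_k}\norm{x_k}}\le\frac3{2m^2}\le\frac6{k^2}\,,
\]
and one of the two factors is at most $3/k$.

Suppose now that $\alpha>1/3$. We have $z_k-x_k=\sum_{j<k}(\Lambda_j/\Lambda_k)s_j$ and $r_k\perp A(z_k-x_k)$. Therefore
\[
\norm{b-Ax_k}^2\ge\sum_{j<k}(\Lambda_j/\Lambda_k)^2D_j\ge\phi_{m-1,k}/9 .
\]
By \eqref{eq:hardy}, $\Lambda_k\phi_{m-1,k}\ge4(k-m+1)^2\ge k^2$. Together with \eqref{eq:smooth}, this gives $\sigma(x_k)\le3/k$.

\medskip
In the examples below we obtain $(S,c)$ from Lemma~\ref{le:string}(c) and set $A=S^{1/2}$, $b=S^{-1/2}c$. Then $\norm{r_k}^2=\phi_{k,d}$. Condition \eqref{eq:suff} holds in each case.

{\bf (c)} Take $d=2k$, $G_j=1$ and $D_j=4$. Then $\tr S^{-1}=2d(d+1)\le16k^2$, so $\norm{A^{-1}}\le4k$. Let $x\in\cK_k(S,c)$ have residual $r$. Since LSQR minimizes the residual, $\norm{r}\ge\norm{r_k}=\norm{b}/\sqrt2$. Thus
\[
\norm{x}\le4k(\norm{b}+\norm{r})<10k\norm{r}.
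\]
If $\norm{E}\le1/(10k)$, then $A+E$ is invertible. So $x$ can solve the perturbed problem only if $r=Ex$, and this contradicts the last display.

{\bf (d)} The product $\eta(z_k)\sigma(z_k)$ equals $\norm{g_k}/(\norm{S}\norm{z_k})$. By Theorem~\ref{thm:cg}(b), it is at most $\eps^2$ for some $k\le3\lceil\eps^{-4/3}\rceil$.

For the lower bound, let $N=\lfloor(3\eps)^{-4/3}\rfloor$, which we may assume positive, and let $d=N+1$. Take $G_j=1$ for all $j$, $D_j=4$ for $j<N$, and $D_N=4N^{3/2}$. For $1\le k\le N$ we have $4N^{3/2}\le\norm{r_k}^2\le8N^{3/2}$, and \eqref{eq:flat} holds. Hence
\[
\eta(z_k)\ge N^{-3/4}/2>\eps,\qquad\sigma(z_k)\ge N^{-3/4}/\sqrt8>\eps .
\]

{\bf (e)} Take $d=k+1$, $G_j=2^{-j}$ for $j\le k$, $D_j=4\cdot2^{-j}$ for $j<k$, and $D_k=8$. For $j\le k$, formula \eqref{eq:z} gives $\norm{z_j}^2\le128$, while $\norm{r_j}^2\ge8$. By \eqref{eq:smooth}, the LSMR iterates obey the same bound on the norm, and their residuals are no smaller. \qed

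\subsection{Proof of Theorem \ref{thm:fp}}

We may assume $\norm{b}=1$. In this section $x_j,r_j,p_j,a_j$ denote the \emph{computed} quantities of Algorithm~\ref{algo:cg}, and we define
\[
G_j=\norm{r_j}^2,\quad W_j=p_j/G_j,\quad D_j=a_jG_j,\quad\Lambda_j=\norm{W_j}^2,\quad\phi_{i,j}=D_i+\dots+D_{j-1}.
\]
Call step $j$ \emph{completed} if the algorithm does not return at index $j$. We consider only the first $\eps^{-12}$ steps.

We write $v\approx v'$ if the difference has norm at most $u\eps^{-C'}$ for an absolute constant $C'$. This relation is preserved, with a larger $C'$, under multiplication by a quantity bounded by a fixed power of $1/\eps$, and under summation over the steps. Each estimate below involves a fixed number of such operations. So $C'$ does not depend on the step, and we choose $C$ much larger than $C'$.

{\bf First step: sizes and local relations.} Suppose that steps $0,\dots,k$ are completed and that $\Lambda_j\ge1/2$ for $j\le k$. The latter holds for $k=0$, since $\Lambda_0=1$.

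The safeguard was not triggered, so $\inner{p_j,Ap_j}\ge(\eps^2-O(u))\norm{p_j}^2$ for $j\le k$. The computed denominator of $a_j$ thus has relative error $O(u\eps^{-2})$, and
\begin{equation}\label{eq:f1}
D_j\inner{W_j,AW_j}\approx1,\qquad 1/2\le D_j\Lambda_j\le2\eps^{-2}.
\end{equation}
It follows that $D_j\le4\eps^{-2}$ and $\norm{a_jp_j}=D_j\sqrt{\Lambda_j}\le3\eps^{-2}$. Hence $\norm{x_j}$ and $\norm{r_j}$ are $O((k+1)\eps^{-2})$ for $j\le k+1$, and for $j\le k$,
\begin{equation}\label{eq:f2}
x_{j+1}\approx x_j+D_jW_j,\qquad r_{j+1}\approx r_j-D_jAW_j,\qquad r_{j+1}\approx b-Ax_{j+1}.
\end{equation}
The third relation follows by summing the errors in the first two. It implies $\norm{r_j}+\norm{x_j}\ge0.9$.

At every index $j\le k+1$ where the residual test fails, we therefore have
\begin{equation}\label{eq:f3}
\norm{x_j}\le2\sqrt{G_j}/\eps,\qquad G_j\ge\eps^2/9 .
\end{equation}
For these $j\geq1$, dividing the update of $p_j$ by $G_j$ gives $\norm{W_j}=O((k+1)/\eps)$ and
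\begin{equation}\label{eq:f4}
W_j\approx W_{j-1}+r_j/G_j .
\end{equation}
In particular $G_j$, $D_j$, $\Lambda_j$ and their reciprocals are bounded by fixed powers of $1/\eps$ for $j\le k$.

From \eqref{eq:f1} and \eqref{eq:f2} we get $\inner{W_{j-1},r_j}\approx\inner{W_{j-1},r_{j-1}}-1$. Then \eqref{eq:f4} gives $\inner{W_j,r_j}\approx\inner{W_{j-1},r_{j-1}}$. Summing from $\inner{W_0,r_0}=1$, we obtain
\begin{equation}\label{eq:f5}
\inner{W_j,r_j}\approx1,\qquad\inner{W_{j-1},r_j}\approx0 .
\end{equation}
Consequently $\Lambda_j\approx\sum_{i\le j}1/G_i\ge1$. So $\Lambda_{k+1}\ge1/2$ unless the residual test succeeds at index $k+1$. This closes the induction.

{\bf Second step: accuracy of the output.} If the residual test returns $x_j$, then $\norm{r_j}\le1.1\eps\norm{x_j}$, and hence $\norm{x_j}\ge1/2$. By \eqref{eq:f2}, $\eta(x_j)\le3\eps$.

If the safeguard is triggered, then $p_j\ne0$ and
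\[
\norm{Ap_j}^2\le\inner{p_j,Ap_j}\le(\eps^2+O(u))\norm{p_j}^2 .
\]
The returned vector $x$ satisfies $\norm{x}\approx1/\eps$, so $\eta(x)\le(1+\norm{Ax})/\norm{x}\le3\eps$.

{\bf Third step: two inequalities.} Suppose that steps $0,\dots,N$ are completed, with $1\le N\le\eps^{-12}$. Put $h_0=0$ and $h_j=\inner{W_j,AW_{j-1}}$. For $j<N$, relations \eqref{eq:f1}--\eqref{eq:f5} give
\begin{align*}
\inner{r_{j+1},r_j}&\approx G_j-D_jG_j\inner{AW_j,W_j-W_{j-1}}\approx D_jG_jh_j,\\
D_jh_{j+1}&\approx\inner{W_{j+1},r_j-r_{j+1}}\approx\inner{r_{j+1},r_j}/G_{j+1}.
\end{align*}
Thus $G_{j+1}h_{j+1}\approx G_jh_j$, and by summation $h_j\approx0$. For $1\le j\le N$ it follows that
\[
\frac1{G_j}\ge\frac{\inner{r_j,Ar_j}}{G_j^2}\approx\frac1{D_j}+\frac1{D_{j-1}}\,.
\]
Each term on the right is at least $\eps^2/4$ and can absorb the error. Therefore
\begin{equation}\label{eq:f6}
G_j\le\min\{D_j,D_{j-1}\}\qquad(1\le j\le N).
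\end{equation}

Next let $f(x)=\inner{x,Ax}-2\inner{b,x}$. By \eqref{eq:f1}, \eqref{eq:f2} and \eqref{eq:f5}, $f(x_j)-f(x_{j+1})\approx D_j$. For $1\le i<j\le N$, convexity of $f$ gives
\[
\phi_{i,j}\approx f(x_i)-f(x_j)\le2\inner{b-Ax_i,x_j-x_i}\approx2\inner{r_i,x_j-x_i}.
\]
Since $\phi_{i,j}\ge G_i\ge\eps^2/9$, the errors are at most $\phi_{i,j}/3$. Using \eqref{eq:f3}, we conclude that
\begin{equation}\label{eq:f7}
\phi_{i,j}\le3\sqrt{G_i}\paren{\norm{x_i}+\norm{x_j}}\le\frac6\eps\sqrt{G_i}\paren{\sqrt{G_i}+\sqrt{G_j}}.
\end{equation}

{\bf Final step: the number of iterations.} Let $m$ minimize $G_j$ over $1\le j\le N$. For $1\le i<m$, \eqref{eq:f6} and \eqref{eq:f7} give $\phi_{i,m}\le12D_i/\eps$, that is,
\[
\phi_{i+1,m}\le(1-\eps/12)\,\phi_{i,m}.
\]
If $m\ge2$, then $\phi_{1,m}\le4N\eps^{-2}$ and $\phi_{m-1,m}\ge\eps^2/9$. So in all cases
\[
m\le2+\frac{12}\eps\log\paren{36N\eps^{-4}}.
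\]

For $j>m$, put $\Phi_j=\phi_{m,j}$. Now \eqref{eq:f7} gives $\Phi_j^2\le144\,G_mG_j/\eps^2$. Hence, for $m+2\le j\le N$,
\[
\frac1{\Phi_{j-1}}-\frac1{\Phi_j}\ge\frac{D_{j-1}}{\Phi_j^2}\ge\frac{G_j}{\Phi_j^2}\ge\frac{\eps^2}{144\,G_m}\,.
\]
Let $\ell=\lceil12/\eps\rceil$. If $N\ge m+\ell$, then $\Phi_{m+\ell}\ge\ell G_m$, and summation gives $N-m-\ell\le144/(\eps^2\ell)$. In all cases $N-m\le1+24/\eps$.

Adding the two bounds and using $N\le\eps^{-12}$ and $\eps\le1/2$, we find
\[
N\le320\,\eps^{-1}\log(1/\eps).
\]
The right side is smaller than $\eps^{-12}-2$. So the algorithm returns inside the range of steps considered, after $O(\eps^{-1}\log(1/\eps))$ steps. \qed

\end{document}
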